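\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\bk}{{\boldsymbol\kappa}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Jump inequalities for averages along cubes]{Jump inequalities and pointwise convergence for averages along cubes of commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a sharp pointwise jump inequality for ergodic averages along cubes for several commuting transformations, and $r$-variation inequalities for all $r>2$ along arbitrary nested boxes. We also obtain almost everywhere convergence when the side lengths tend to infinity independently, and when the iterates are polynomials evaluated at integers or primes. The main tool is a telescoping argument in which the dual function may change with the scale.
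\end{abstract}

\maketitle

\section{Introduction}
\subsection{Results}
Throughout, a system $(X,\mathcal B,\mu,T_1,\dots,T_d)$ consists of a probability space and $d\geq1$ commuting invertible measure preserving transformations. Functions are real valued. For $\epsilon\subset[d]=\{1,\dots,d\}$ and $n\in\Z^d$, put $T^n_\epsilon=\prod_{i\in\epsilon}T_i^{n_i}$. A \emph{box} is a product of $d$ finite nonempty intervals of integers. Given a box $B$ and functions $f=(f_\epsilon)_{\emptyset\neq\epsilon\subset[d]}$, set
\[
A_Bf=\frac1{|B|}\sum_{n\in B}\prod_{\epsilon\neq\emptyset}T^n_\epsilon f_\epsilon,\qquad A_Nf=A_{[0,N)^d}f .
\]
Chu \cite{Chu} showed that for bounded functions $A_Bf$ converges in $L^2(\mu)$ as the shortest side of $B$ tends to infinity. Our main result bounds the number of fluctuations of these averages at individual points.

For a sequence $(a_k)$ and $\lambda>0$, let $J_\lambda(a_k)$ be the supremum of the integers $m$ for which there are $s_1<t_1\leq s_2<t_2\leq\dots\leq s_m<t_m$ with $|a_{t_j}-a_{s_j}|\geq\lambda$ for all $j$.

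\begin{theorem}\label{jump}
For every system, all functions with $|f_\epsilon|\leq1$ and every $\lambda>0$,
\[
\int J_\lambda\bigl(A_Nf(x):N\geq1\bigr)\,d\mu(x)\leq C_d\,\lambda^{-2},
\]
where $C_d$ depends only on $d$.
\end{theorem}

For instance, when $d=2$ and $|f|,|g|,|h|\leq1$, the sequence
\[
\frac1{N^2}\sum_{0\leq n_1,n_2<N}f(T_1^{n_1}x)\,g(T_2^{n_2}x)\,h(T_1^{n_1}T_2^{n_2}x)
\]
makes on average $O(\lambda^{-2})$ jumps of size $\lambda$, as a bounded martingale does.

The next theorem allows boxes of any shape, and unbounded functions. Write $V^r(a_k)=\sup_{t_0<\dots<t_m}(\sum_j|a_{t_j}-a_{t_{j-1}}|^r)^{1/r}$ and $p_*=2^d/(2^d-1)$.

\begin{theorem}\label{nested}
Let $B_0\subset B_1\subset\cdots$ be boxes and let $r>2$. Then
\begin{align}
\Bigl(\sum_k\norm{A_{B_{k+1}}f-A_{B_k}f}_2^2\Bigr)^{1/2}&\leq C_d\prod_\epsilon\norm{f_\epsilon}_\infty,\label{normvar}\\
\norm{V^r(A_{B_k}f)}_r&\leq C_{d,r}\prod_\epsilon\norm{f_\epsilon}_\infty,\label{varinf}\\
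\norm{V^r(A_{B_k}f)}_{p_*}&\leq C_{d,r}\prod_\epsilon\norm{f_\epsilon}_{2^d}.\label{varp}
\end{align}
The constants do not depend on the system or on the boxes.
\end{theorem}

The power of $\lambda$ in Theorem \ref{jump}, the summation exponent $2$ in \eqref{normvar} and the range $r>2$ are optimal; see Remark \ref{sharp}.

For almost everywhere convergence the boxes need not be nested. We consider functions satisfying
\begin{equation}\label{range}
f_\epsilon\in L^{p_\epsilon}(\mu),\qquad\sum_{\epsilon\ni i}\frac1{p_\epsilon}<1\quad\text{for every }i\in[d].
\end{equation}

\begin{theorem}\label{multi}
Assume \eqref{range}. Then $A_Bf$ converges almost everywhere as $B$ ranges over all boxes containing the origin and its shortest side tends to infinity.
\end{theorem}

This statement implies Chu's theorem (Remark \ref{implies}). Some restriction on the position of $B$ is needed even for $d=1$ \cite{AdJ}. Condition \eqref{range} is optimal up to endpoints. Indeed, if the $i$-th sum exceeds $1$, take $T_i$ ergodic on a nonatomic space, the other transformations trivial, and positive functions with $\prod_{\epsilon\ni i}f_\epsilon\notin L^1(\mu)$. The averages then tend to $+\infty$.

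Our method also applies to sparse arithmetic times.

\begin{theorem}\label{poly}
For $i\in[d]$, let $P_i\in\Z[t]$ be nonconstant and let $S_i$ be either the set of positive integers or the set of primes. Put $P(n)=(P_1(n_1),\dots,P_d(n_d))$ and $S(N)=\prod_i(S_i\cap[1,N])$. Under \eqref{range}, the averages
\[
\tilde A_Nf=\frac1{|S(N)|}\sum_{n\in S(N)}\prod_{\epsilon\neq\emptyset}T_\epsilon^{P(n)}f_\epsilon
\]
converge almost everywhere as $N\to\infty$. Moreover, if $|f_\epsilon|\leq1$, $\rho>1$ and $N_k=2\rho^k$, then for every $\lambda>0$,
\begin{equation}\label{polyjump}
\int J_\lambda(\tilde A_{N_k}f:k\geq1)\,d\mu\leq C_{P,\rho}\,\lambda^{-2}.
\end{equation}
\end{theorem}

The degrees of the $P_i$ may coincide. Note that \eqref{polyjump} is proved only along geometric sequences. Also, for general nested boxes we obtain the bound of Theorem \ref{jump} only with an arbitrarily small loss in the power of $\lambda$.

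Theorem \ref{jump} has the following counterpart for finite sets.

\begin{theorem}\label{comb}
Let $E\subset\{1,\dots,L\}^d$. For $x\in E$, let $c_N(x)$ be the proportion of $n\in[0,N)^d$ such that $x+(\epsilon_1n_1,\dots,\epsilon_dn_d)\in E$ for all $\epsilon\in\{0,1\}^d$. Then for all $m\geq1$ and $\lambda>0$,
\[
\bigl|\{x\in E:J_\lambda(c_N(x):1\leq N\leq L)\geq m\}\bigr|\leq\frac{C_dL^d}{m\lambda^2}.
\]
\end{theorem}

\subsection{History of the problem}
For $T_1=\dots=T_d$, norm convergence is due to Bergelson \cite{Be} when $d=2$ and to Host and Kra \cite{HK} in general. Pointwise convergence in that case is due to Assani \cite{As}; see also Chu and Frantzikinakis \cite{CF}. For commuting transformations, Chu \cite{Chu} obtained norm convergence from the magic extensions of Host \cite{Ho}; see also Austin \cite{Au}. Donoso and Sun \cite{DS1,DS2} then used topological models to prove that $A_Nf$ converges almost everywhere for bounded functions. Their theorem is qualitative and concerns equal side lengths.

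The closest quantitative result is that of Durcik and \v Skreb \cite{DSk}. For $d\geq2$ and $|f_\epsilon|\leq1$ they bound $\sum_k\norm{A_{N_{k+1}}f-A_{N_k}f}_p^\varrho$ when
\[
\varrho>\max\{2,\,p(2^d-1)/2^{d-1}\}.
\]
For $p=2$ this means $\varrho>4-2^{2-d}$. They raise two problems: to find sharp norm-variation bounds, and to quantify the pointwise convergence. Inequality \eqref{normvar} gives $\varrho=\max\{2,p\}$ for every $d$, as for $d=1$. Theorem \ref{jump} and inequalities \eqref{varinf} and \eqref{varp} solve the second problem.

For linear averages, jump and variation inequalities go back to Bourgain \cite{Bo} and to Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}. Nested rectangles were studied in \cite{JRW}. When $d=1$, the convergence in Theorem \ref{poly} is due to Bourgain \cite{Bo}, Wierdl \cite{Wi} and Nair \cite{Na}, and the jump inequalities are in \cite{MSZ,MS}.

Multilinear polynomial averages over a single variable converge pointwise when the degrees are distinct, by Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}; see \cite{MWW} for primes and one transformation. Norm-variation bounds for $\frac1N\sum_n\prod_iT_i^nf_i$ were recently obtained in \cite{vD}. These are different averages from ours, and we prove nothing about them.

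\subsection{Methods}
We count jumps by pairing the increments of the averages with functions $\gamma_k$ taking the values $0,\pm1$. This leads to a sum of cubic forms, which we estimate by alternating the Cauchy--Schwarz inequality with telescoping. For functions independent of $k$, this scheme was introduced by Kova\v c \cite{Ko} and extended to cubes of any dimension in \cite{DT,DST}. In the linear theory, related uses of duality appear in the Kolmogorov--Seliverstov--Plessner method and in the work of Pisier and Xu \cite{PX}.

We add two observations. First, the dependence of $\gamma_k$ on $k$ costs only the expected number of jumps, and this cost appears under a square root, so it can be absorbed. Second, the scheme needs only a monotone majorant for the Fourier transforms of the increments of the kernels. For polynomials and primes we build such majorants from a random modulus, using the circle method estimates on which Bourgain's work rests. Theorem \ref{multi} is proved separately, by combining Chu's induction with a pointwise form of her seminorm bound.

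\section{Energy and upper bound}
\subsection{Notation and definitions}
Implied constants depend only on $d$ unless we say otherwise. In this section all functions are bounded.

A \emph{kernel} is a real sequence $\kappa\in\ell^1(\Z)$. We write $e(t)=e^{2\pi it}$, $\hat\kappa(\theta)=\sum_n\kappa(n)e(n\theta)$ and $\kappa(T)=\sum_n\kappa(n)T^n$. For kernels $\bk=(\kappa^1,\dots,\kappa^d)$ and a family $F=(F_\epsilon)_{\epsilon\subset[d]}$ indexed by all vertices of the cube, define
\[
A(\bk)F=\sum_{n\in\Z^d}\prod_{i=1}^d\kappa^i(n_i)\prod_{\epsilon\neq\emptyset}T_\epsilon^nF_\epsilon,\qquad
\Lambda(\bk;F)=\int F_\emptyset\,A(\bk)F\,d\mu .
\]
Let $\bk[i:\psi]$ be the tuple $\bk$ with its $i$-th entry replaced by $\psi$. For $\beta\subset\alpha\subset[d]$, define $F^{\alpha,\beta}$ by
\[
F^{\alpha,\beta}_\epsilon=F_{(\epsilon\setminus\alpha)\cup\beta}.
\]
We often write $i$ for $\{i\}$.

Finner's generalization of H\"older's inequality \cite{Fi} gives, for nonnegative kernels,
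\begin{equation}\label{finner}
|A(\bk)f|\leq\prod_{\epsilon\neq\emptyset}\Bigl(\Bigl(\prod_{i\in\epsilon}\kappa^i(T_i)\Bigr)|f_\epsilon|^{s_\epsilon}\Bigr)^{1/s_\epsilon},
\end{equation}
provided that $\sum_{\epsilon\ni i}1/s_\epsilon=1$ for every $i$. One may take $s_\epsilon=2^{d-1}$. For probability kernels it suffices that these sums are at most $1$.

\begin{definition}
Let $C\geq1$. A finite or infinite sequence $(\kappa_k)$ of nonnegative kernels is \emph{$C$-tame} if there are even nonnegative kernels $\nu_k$ such that $\norm{\kappa_k}_1\leq C$, $\norm{\nu_k}_1\leq C$ and
\begin{equation}\label{tame}
|\hat\kappa_k(\theta)-\hat\kappa_{k+1}(\theta)|\leq\hat\nu_k(\theta)-\hat\nu_{k+1}(\theta)\quad\text{for all }k,\theta .
\end{equation}
We call $(\nu_k)$ a \emph{majorant}.
\end{definition}

Omitting or repeating terms preserves tameness, and a majorant is a majorant of itself. If \eqref{tame} holds up to additive constants $c_k\geq0$, then the sequence is $(C+\sum c_k)$-tame, because we can add $(\sum_{l\geq k}c_l)\one_{\{0\}}$ to $\nu_k$. We call this \emph{absorbing the errors}.

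\subsection{Upper bound}
\begin{lemma}\label{cs}
Suppose that $\kappa^j\geq0$ for $j\neq i$, and that $\psi,\phi$ are kernels with $|\hat\psi|\leq\hat\phi$. Then
\[
|\Lambda(\bk[i:\psi];F)|^2\leq\Lambda(\bk[i:\phi];F^{i,\emptyset})\,\Lambda(\bk[i:\phi];F^{i,i}),
\]
and both factors on the right are nonnegative.
\end{lemma}

\begin{proof}
For $m=(m_j)_{j\neq i}$ put
\begin{equation}\label{GH}
w(m)=\prod_{j\neq i}\kappa^j(m_j),\quad G_m=\prod_{\epsilon\not\ni i}T^m_\epsilon F_\epsilon,\quad H_m=\prod_{\epsilon\not\ni i}T^m_\epsilon F_{\epsilon\cup i}.
\end{equation}
The three forms are the sums over $m$, with weights $w(m)$, of
\[
\langle G_m,\psi(T_i)H_m\rangle,\quad\langle G_m,\phi(T_i)G_m\rangle,\quad\langle H_m,\phi(T_i)H_m\rangle .
\]
By the spectral theorem the last two numbers are nonnegative, and their product bounds the square of the first. Now apply the Cauchy--Schwarz inequality in $m$.
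\end{proof}

For each $i\in[d]$, let $(\kappa^i_k)_{0\leq k\leq K}$ be $C$-tame with majorant $(\nu^i_k)$. We say that these sequences form a \emph{path} if for every $k<K$ there is an index $i(k)$ such that $(\kappa^j_k,\nu^j_k)=(\kappa^j_{k+1},\nu^j_{k+1})$ for all $j\neq i(k)$. Any $d$ tame sequences can be refined to a path by updating the coordinates one at a time, in any order.

Fix a path, functions $f=(f_\epsilon)_{\epsilon\neq\emptyset}$ and further functions $\gamma_0,\dots,\gamma_{K-1}$. Put $\gamma_{-1}=\gamma_K=0$. Let $F_k$ be the family $f$ completed by $\gamma_k$ at the vertex $\emptyset$. Let $\bk_k^\alpha$ have $i$-th entry $\nu_k^i$ if $i\in\alpha$ and $\kappa^i_k$ otherwise. For $\beta\subset\alpha$ and $0\leq k<K$ define
\[
D_k(\alpha,\beta)=\Lambda(\bk^\alpha_k;F_k^{\alpha,\beta})-\Lambda(\bk^\alpha_{k+1};F_k^{\alpha,\beta}).
\]
The corresponding \emph{energy} is $E(\alpha,\beta)=\sum_{k:\,i(k)\in\alpha}D_k(\alpha,\beta)$. Finally, let
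\[
\Sigma_0=\max_{\beta\subset\alpha}\Bigl|\sum_kD_k(\alpha,\beta)\Bigr|,\qquad
\Sigma_1=\max_{\emptyset\neq\beta\subset\alpha}\Bigl|\sum_kD_k(\alpha,\beta)\Bigr|,
\]
where the maxima are over both $\alpha$ and $\beta$.

\begin{proposition}\label{energy}
We have $0\leq E(i,i)\lesssim\Sigma_1$ for every $i$, and
\[
\Bigl|\sum_kD_k(\emptyset,\emptyset)\Bigr|\lesssim(\Sigma_0\Sigma_1)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $i=i(k)$ and $\phi=\nu^i_k-\nu^i_{k+1}$. If $i\in\alpha$, then $D_k(\alpha,\beta)=\Lambda(\bk_k^\alpha[i:\phi];F_k^{\alpha,\beta})$ and $(F_k^{\alpha,\beta})^{i,\emptyset}=F_k^{\alpha,\beta}$. Hence $D_k(\alpha,\beta)\geq0$ by Lemma \ref{cs}. Thus every term of every energy is nonnegative.

If $i\notin\alpha$, the same lemma with $\psi=\kappa^i_k-\kappa^i_{k+1}$ gives
\[
|D_k(\alpha,\beta)|^2\leq D_k(\alpha\cup i,\beta)\,D_k(\alpha\cup i,\beta\cup i).
\]
Summing over these $k$ with the Cauchy--Schwarz inequality, we get
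\begin{equation}\label{rec}
\Bigl|\sum_kD_k(\alpha,\beta)-E(\alpha,\beta)\Bigr|\leq\sum_{i\notin\alpha}E(\alpha\cup i,\beta)^{\frac12}E(\alpha\cup i,\beta\cup i)^{\frac12}.
\end{equation}
The right side vanishes for $\alpha=[d]$. Downward induction on $|\alpha|$ shows that $E(\alpha,\beta)\lesssim\Sigma_0$ always, and that $E(\alpha,\beta)\lesssim\Sigma_1$ when $\beta\neq\emptyset$. The last assertion follows from \eqref{rec} with $\alpha=\beta=\emptyset$, since $E(\emptyset,\emptyset)=0$.
\end{proof}

It remains to estimate $\Sigma_0$ and $\Sigma_1$. If $\beta\neq\emptyset$, the family $F_k^{\alpha,\beta}$ does not involve $\gamma_k$, so the sum telescopes. By H\"older's inequality,
\begin{equation}\label{sigma1}
\Sigma_1\leq2C^d\qquad\text{if all }\norm{f_\epsilon}_{2^d}\leq1 .
\end{equation}
If $\beta=\emptyset$, summation by parts gives
\begin{equation}\label{parts}
\sum_{k=0}^{K-1}D_k(\alpha,\emptyset)=\sum_{k=0}^K\bigl(\Lambda(\bk^\alpha_k;F_k^{\alpha,\emptyset})-\Lambda(\bk^\alpha_k;F_{k-1}^{\alpha,\emptyset})\bigr).
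\end{equation}
The two families in the $k$-th term differ only at the vertices contained in $\alpha$. Changing these one at a time, we write this term as a sum of forms indexed by $\zeta\subset\alpha$. The form indexed by $\zeta$ has $\gamma_k-\gamma_{k-1}$ at $\zeta$, one of $\gamma_k,\gamma_{k-1}$ at each other vertex contained in $\alpha$, and $f_{\epsilon\setminus\alpha}$ at each remaining vertex $\epsilon$.

Write $W_m(a_k)=\sup_{t_0\leq\dots\leq t_m}\sum_{j=1}^m|a_{t_j}-a_{t_{j-1}}|$.

\begin{proposition}\label{abstract}
For $i\in[d]$, let $(\kappa_k^i)$ be $C$-tame with majorant $(\nu^i_k)$, and let $a_k=A(\bk_k)f$.
\begin{enumerate}
\item[(a)] If $|f_\epsilon|\leq1$, then $\int J_\lambda(a_k)\,d\mu\lesssim C^{2d}\lambda^{-2}$.
\item[(b)] Suppose that the operators $g\mapsto\sup_k\kappa_k^i(T_i)|g|$ and $g\mapsto\sup_k\nu_k^i(T_i)|g|$ have norm at most $C$ on $L^2(\mu)$. If $\norm{f_\epsilon}_{2^d}\leq1$, then $\norm{W_m(a_k)}_{p_*}\lesssim C^dm^{1/2}$ for all $m\geq1$.
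\end{enumerate}
\end{proposition}

\begin{proof}
By monotone convergence and refinement, we may assume that the sequences are finite and form a path. Note that
\[
\sum_kD_k(\emptyset,\emptyset)=\int\sum_k\gamma_k(a_k-a_{k+1})\,d\mu .
\]

(a) Choose measurably, for each $x$, indices $s_j<t_j$ realizing $J_\lambda(a_k(x))$. Let $\gamma_k(x)$ be the sign of $a_{s_j}(x)-a_{t_j}(x)$ if $s_j\leq k<t_j$, and $0$ if there is no such $j$. Put $Y=\int J_\lambda(a_k)\,d\mu<\infty$. Then
\[
\sum_kD_k(\emptyset,\emptyset)\geq\lambda Y,\qquad|\gamma_k|\leq1,\qquad\sum_k\norm{\gamma_k-\gamma_{k-1}}_1\leq2Y .
\]
Each form described after \eqref{parts} is at most $C^d\norm{\gamma_k-\gamma_{k-1}}_1$ in absolute value. Hence $\Sigma_0\lesssim C^d(1+Y)$. Proposition \ref{energy} and \eqref{sigma1} now give
\[
\lambda Y\lesssim C^d(1+Y)^{1/2}.
\]
This proves the claim if $Y\geq1$. If $0<Y<1$, then $\lambda\leq2C^d$ because $|a_k|\leq C^d$, and the claim is trivial.

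(b) Let $g\geq0$ be bounded with $\norm g_{2^d}\leq1$. Choose measurably $t_0\leq\dots\leq t_m$ realizing $W_m(a_k)$. Let $\gamma_k=g\operatorname{sgn}(a_{t_{j-1}}-a_{t_j})$ for $t_{j-1}\leq k<t_j$, and $\gamma_k=0$ otherwise. Then
\[
\sum_kD_k(\emptyset,\emptyset)=\int gW_m(a_k)\,d\mu,\quad|\gamma_k|\leq g,\quad\sum_k|\gamma_k-\gamma_{k-1}|\leq2mg .
\]
In the form indexed by $\zeta$, compose the integrand with $T_\zeta^{-n}$ and then replace $n_i$ by $-n_i$ for $i\in\zeta$. This moves the function at $\epsilon$ to $\epsilon\triangle\zeta$. It preserves the kernels, since $\zeta\subset\alpha$ and majorants are even. Therefore the sum over $k$ of the absolute values of these forms is at most
\[
2m\int g\,\sup_kA(\bk_k^\alpha)h\,d\mu,
\]
where each $h_\epsilon$ is $g$ or one of the $|f_{\epsilon'}|$, independently of $k$. By \eqref{finner} with $s_\epsilon=2^{d-1}$, H\"older's inequality and the maximal hypothesis,
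\[
\bigl\Vert\sup_kA(\bk_k^\alpha)h\bigr\Vert_{p_*}\leq\prod_{\epsilon\neq\emptyset}C^{|\epsilon|/2^{d-1}}=C^d .
\]
So $\Sigma_0\lesssim mC^d$, and Proposition \ref{energy} gives $\int gW_m(a_k)\,d\mu\lesssim C^dm^{1/2}$. The claim follows by duality.
\end{proof}

We also need a square function estimate.

\begin{proposition}\label{square}
Fix $i$, and let $|f_\epsilon|\leq1$. Let $(\kappa_k^j)$ be $C$-tame for $j\neq i$. Let $\nu_k$ be even nonnegative kernels of mass at most $C$, with $\hat\nu_k\geq\hat\nu_{k+1}$. Suppose that $\tau>0$ and that the tuples of kernels $\boldsymbol\sigma_k$ satisfy
\[
|\sigma_k^j|\leq\kappa_k^j\quad(j\neq i),\qquad|\hat\sigma_k^i|^2\leq\tau(\hat\nu_k-\hat\nu_{k+1}).
\]
Then $\sum_k\norm{A(\boldsymbol\sigma_k)f}_2^2\lesssim C^{2d}\tau$.
\end{proposition}

\begin{proof}
We may assume that the sequences are finite. Put $\kappa^i_k=\nu^i_k=\nu_k$, and complete $f$ to a family $F$ in any way. Let $w_k$ and $H_m$ be as in \eqref{GH} for $\bk_k$. Then $|A(\boldsymbol\sigma_k)f|\leq\sum_mw_k(m)|\sigma_k^i(T_i)H_m|$. The Cauchy--Schwarz inequality and the spectral theorem give
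\[
\norm{A(\boldsymbol\sigma_k)f}_2^2\leq C^{d-1}\tau\,\Lambda(\bk_k[i:\nu_k-\nu_{k+1}];F^{i,i}).
\]
Refine to a path by always updating coordinate $i$ first. The forms on the right then add up to $E(i,i)$, which is $O(C^d)$ by Proposition \ref{energy} and \eqref{sigma1}.
\end{proof}

\section{The case of nested boxes}
We first construct majorants. They depend on a parameter $0<\eta\leq1/2$.

\begin{lemma}\label{omega}
For every real $L>0$ there is an even probability kernel $\omega_L$ with
\[
\hat\omega_L(\theta)=\frac1{1+(Ls)^\eta},\qquad s=|\sin\pi\theta| .
\]
These kernels satisfy $\norm{\sup_L\omega_L(T_i)|g|}_2\lesssim\norm g_2$. If $L\leq L'$ and $\delta=1-L/L'$, then
\begin{equation}\label{drop}
\hat\omega_L(\theta)-\hat\omega_{L'}(\theta)\geq\frac{\eta\delta}4\min\Bigl\{1,L's,\frac1{Ls}\Bigr\}^\eta .
\end{equation}
\end{lemma}

\begin{proof}
The Taylor coefficients of $1-(1-y)^{\eta/2}$ are nonnegative and sum to $1$. Also, $y=\cos^2\pi\theta$ is the Fourier transform of an even probability kernel. Hence so is $1-s^\eta$; call this kernel $\varrho$. Take
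\[
\omega_L=(1-t)\sum_{m\geq0}t^m\varrho^{*m},\qquad t=\frac{L^\eta}{1+L^\eta}.
\]
The operators $\omega_L(T_i)$ are convex combinations of the Ces\`aro means of $\varrho(T_i)$, so the Dunford--Schwartz maximal theorem applies. Finally, $1-(1-\delta)^\eta\geq\eta\delta$, so the left side of \eqref{drop} is at least
\[
\eta\delta\cdot\frac{(L's)^\eta}{1+(L's)^\eta}\cdot\frac1{1+(Ls)^\eta}.
\]
This gives \eqref{drop}.
\end{proof}

Let $u_I$ denote the uniform probability kernel on an interval $I$.

\begin{lemma}\label{intervals}
If $0\in I\subsetneq I'$ and $\delta=1-|I|/|I'|$, then
\[
|\hat u_I-\hat u_{I'}|\leq2\delta\quad\text{and}\quad|\hat u_I-\hat u_{I'}|\leq16\eta^{-1}\delta^{-\eta}(\hat\omega_{|I|}-\hat\omega_{|I'|}).
\]
\end{lemma}

\begin{proof}
The kernel $u_I-u_{I'}$ has sum $0$, has $\ell^1$ norm $2\delta$, and is supported in $[-|I'|,|I'|]$. Moreover, $|\hat u_I|$ and $|\hat u_{I'}|$ are at most $1/(|I|s)$. Thus
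\[
|\hat u_I-\hat u_{I'}|\leq4\min\Bigl\{\delta,\delta|I'|s,\frac1{|I|s}\Bigr\}\leq4\delta^{1-\eta}\min\Bigl\{1,|I'|s,\frac1{|I|s}\Bigr\}^\eta .
\]
Now use \eqref{drop}.
\end{proof}

For $0<\delta\leq1$, call a chain of intervals $0\in I_0\subset I_1\subset\cdots$ \emph{$\delta$-lacunary} if for each $k$ either $I_{k+1}=I_k$ or $|I_{k+1}|\geq(1+\delta)|I_k|$. By the two lemmas and the maximal ergodic theorem, $(u_{I_k})$ is then $C$-tame and satisfies the maximal hypothesis of Proposition \ref{abstract}(b), with
\begin{equation}\label{lac}
C=O(\eta^{-1}\delta^{-\eta}).
\end{equation}

Let $B_k=\prod_iI_k^i$ be nested boxes. Replacing $f_\epsilon$ by $T_\epsilon^mf_\epsilon$ and $B_k$ by $B_k-m$ for some $m\in B_0$, we may and do assume that $0\in B_0$. For each $i$ we embed the intervals $I^i_k$ in a chain $\{0\}=I^i(1)\subset I^i(2)\subset\cdots$ with $|I^i(N)|=N$. To \emph{round} a side means to replace it by another member of this chain.

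\begin{proposition}\label{slow}
Let $|f_\epsilon|\leq1$ and $0<\delta\leq1$. If the nested boxes satisfy $|I_k^i|\geq(1-\delta)|I_{k+1}^i|$ for all $i,k$, then
\[
\sum_k\norm{A_{B_{k+1}}f-A_{B_k}f}_2^2\lesssim\delta^{1/2}.
\]
\end{proposition}

\begin{proof}
The difference $A_{B_{k+1}}f-A_{B_k}f$ is the sum over $i$ of
\[
A\bigl(u_{I^1_{k+1}},\dots,u_{I^{i-1}_{k+1}},\,u_{I^i_{k+1}}-u_{I^i_k},\,u_{I^{i+1}_k},\dots,u_{I^d_k}\bigr)f .
\]
Fix $i$ and take $\eta=1/2$. Multiplying the two bounds of Lemma \ref{intervals} gives
\[
|\hat u_{I^i_{k+1}}-\hat u_{I^i_k}|^2\leq64\,\delta^{1/2}\bigl(\hat\omega_{|I^i_k|}-\hat\omega_{|I^i_{k+1}|}\bigr).
\]
In the other coordinates use $u_I\leq2u_{I^+}$, where $I^+$ is $I$ rounded up to the nearest length that is a power of $2$. The rounded chains are $1$-lacunary, so Proposition \ref{square} applies with $C=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
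Put $a_N=A_Nf$ and $v_m=V^2(a_N:2^m\leq N\leq2^{m+1})$. The usual separation into long and short jumps \cite[Lemma 1.3]{JSW} gives
\[
J_\lambda(a_N)\lesssim J_{\lambda/3}(a_{2^m})+\lambda^{-2}\sum_mv_m^2 .
\]
The first term has integral $O(\lambda^{-2})$, by Proposition \ref{abstract}(a) and \eqref{lac} with $\delta=1$, $\eta=1/2$.

Every interval is a union of nonoverlapping dyadic intervals, at most two of each length. This yields the Rademacher--Menshov inequality
\[
v_m\leq\sqrt2\sum_{l=0}^m\Bigl(\sum_{0\leq j<2^l}|a_{2^m+(j+1)2^{m-l}}-a_{2^m+j2^{m-l}}|^2\Bigr)^{1/2}.
\]
For fixed $l$, the integers $2^m+j2^{m-l}$ with $m\geq l$ and $0\leq j<2^l$ form an increasing sequence to which Proposition \ref{slow} applies with $\delta=2^{-l}$. By Minkowski's inequality,
\[
\Bigl(\int\sum_mv_m^2\,d\mu\Bigr)^{1/2}\lesssim\sum_{l\geq0}2^{-l/4}\lesssim1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
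Inequality \eqref{normvar} is Proposition \ref{slow} with $\delta=1$.

For $0<\delta\leq1$, put $n_0=1$ and $n_{j+1}=\lceil(1+\delta)n_j\rceil$. Round each side of $B_k$ down to the nearest length of the form $n_j$. We obtain boxes $B_k'\subset B_k$ whose sides form $\delta$-lacunary chains, with $|B_k|\leq(1+\delta)^d|B'_k|$.

Suppose that $|f_\epsilon|\leq1$. Then $|A_{B_k}f-A_{B'_k}f|\leq2d\delta$. For $\lambda\leq1$ take $\delta=\lambda/(8d)$. Proposition \ref{abstract}(a) and \eqref{lac} give
\[
\int J_\lambda(A_{B_k}f)\,d\mu\leq\int J_{\lambda/2}(A_{B'_k}f)\,d\mu\lesssim_\eta\lambda^{-2-2d\eta}.
\]
For sequences bounded by $1$ we have $(V^r)^r\leq\sum_{j\geq0}2^{(1-j)r}J_{2^{-j}}$. Choosing $2d\eta<r-2$ proves \eqref{varinf}.

For \eqref{varp}, let $\norm{f_\epsilon}_{2^d}\leq1$. By truncation and Fatou's lemma we may assume that the functions are bounded. H\"older's inequality on $B_k$ gives
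\[
|A_{B_k}f-A_{B_k'}f|\lesssim\delta^{1/3}\bigl(A_{B_k}(|f_\epsilon|^{3/2})_\epsilon\bigr)^{2/3}.
\]
The supremum over $k$ of the last factor has $L^{p_*}$ norm $O(1)$. This follows from \eqref{finner} with $s_\epsilon=2^{d-1}$ and the maximal ergodic theorem in $L^{4/3}$. Taking $\delta=m^{-3}$ and using Proposition \ref{abstract}(b), we get
\[
\norm{W_m(A_{B_k}f)}_{p_*}\lesssim_\eta\delta^{-d\eta}m^{1/2}+m\delta^{1/3}\lesssim m^{1/2+3d\eta}.
\]
Along any increasing sequence of indices, the $m$-th largest increment is at most $W_{2m}/m$. Hence $V^r\leq\sum_{j\geq0}2^{j/r-j}W_{2^{j+1}}$. Choosing $3d\eta<1/2-1/r$ proves \eqref{varp}.
\end{proof}

\begin{remark}\label{sharp}
Optimality follows from the standard comparison with martingales. It suffices to treat $d=1$, since all functions but one may be constant. On $(\mathbb R/\Z)^n$ consider the rotation by $(L^{-1},L^{-3},\dots,L^{1-2n})$. Testing on characters shows that, as $L\to\infty$,
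\[
A_{L^{2j}}g\to\E(g\mid x_{j+1},\dots,x_n)\quad\text{in }L^2,\qquad0\leq j\leq n .
\]
So our inequalities pass to the simple random walk with $n$ steps of size $n^{-1/2}$, stopped on leaving $[-2,2]$. With probability at least $3/4$ this walk makes all $n$ steps. Hence the exponent $2$ cannot be lowered in Theorem \ref{jump} or in the sum in \eqref{normvar}. The $2$-variation of the walk tends to infinity in probability, by Donsker's theorem and the fact that Brownian paths have infinite $2$-variation. So \eqref{varinf} and \eqref{varp} fail for $r=2$.
\end{remark}

\section{The case of independent side lengths}
In this section $\limsup_B$ is taken over boxes containing the origin, as the shortest side tends to infinity. Let $\CM_ig=\sup_{I\ni0}u_I(T_i)|g|$, and let $\CM_\epsilon$ be the composition of the $\CM_i$, $i\in\epsilon$, in some order. These operators are bounded on $L^p(\mu)$ for $p>1$.

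We use two facts from \cite{Chu}, both based on \cite{Ho}. Let $\alpha\neq\emptyset$ and $g\in L^\infty(\mu)$. First, Host's box seminorm satisfies
\begin{equation}\label{box}
\nnorm g_\alpha^{2^{|\alpha|}}=\lim\frac1{|B|}\sum_{n\in B}\int\prod_{\epsilon\subset\alpha}T^n_\epsilon g\,d\mu,
\end{equation}
where $B\subset\Z^\alpha$ is a box in any position whose shortest side tends to infinity \cite[Theorem 1.1 and Section 4]{Chu}. Second, let $\CI(T_i)$ be the $\sigma$-algebra of $T_i$-invariant sets. Every system on a standard probability space has an extension in which, for all $\alpha$ and $g$,
\begin{equation}\label{magic}
\E\Bigl(g\Bigm|\bigvee_{i\in\alpha}\CI(T_i)\Bigr)=0\quad\Longrightarrow\quad\nnorm g_\alpha=0
\end{equation}
\cite[Theorem 3.3]{Chu}.

\begin{proposition}\label{pointbound}
Let $|f_\epsilon|\leq1$ and $\alpha\neq\emptyset$. Suppose that $f_\epsilon=1$ whenever $\epsilon\supsetneq\alpha$. Then
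\[
\bigl\Vert\limsup_B|A_Bf|\bigr\Vert_2\lesssim\nnorm{f_\alpha}_\alpha .
\]
\end{proposition}

\begin{proof}
For an integer $H\geq1$, regard $U=[0,H)^\alpha$ as a subset of $\Z^d$. Define $b_H\geq0$ by
\[
b_H^{2^{|\alpha|}}=\frac1{|U|^2}\sum_{h,h'\in U}\prod_{\epsilon\subset\alpha}T^h_{\alpha\setminus\epsilon}T^{h'}_\epsilon f_\alpha .
\]
The right side is an average of squares. Its integral is the mean over $h\in U$ of the averages in \eqref{box} for the boxes $U-h$. So $\limsup_H\norm{b_H}_2\leq\nnorm{f_\alpha}_\alpha$.

If $B$ has shortest side $N$, then
\[
A_Bf(x)=\frac1{|B|}\sum_{n\in B}\frac1{|U|}\sum_{h\in U}\prod_{\epsilon\neq\emptyset}f_\epsilon(T^{n+h}_\epsilon x)+O(H/N).
\]
Fix $n$ and $x$. Each factor with $\epsilon\neq\alpha$ is independent of at least one variable $h_i$, $i\in\alpha$. Applying the Cauchy--Schwarz inequality once for each $i\in\alpha$ removes these factors, and bounds the absolute value of the inner average by $b_H(T_\alpha^nx)$. Therefore $\limsup_B|A_Bf|\leq\CM_\alpha b_H$. Take $L^2$ norms and let $H\to\infty$.
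\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
We may assume that all $p_\epsilon$ are finite. Choose $s_\epsilon<p_\epsilon$ with $\sum_{\epsilon\ni i}1/s_\epsilon\leq1$ for all $i$. By \eqref{finner},
\begin{equation}\label{closure}
\sup_{B\ni0}|A_Bf|\leq\prod_{\epsilon\neq\emptyset}\bigl(\CM_\epsilon|f_\epsilon|^{s_\epsilon}\bigr)^{1/s_\epsilon}.
\end{equation}
The factor indexed by $\epsilon$ has $L^{p_\epsilon}$ norm at most a constant times $\norm{f_\epsilon}_{p_\epsilon}$. By multilinearity, the set of families $f$ for which $A_Bf$ converges almost everywhere is therefore closed in $\prod_\epsilon L^{p_\epsilon}(\mu)$. So it suffices to treat bounded functions. Convergence depends only on the joint distribution of the translates of these functions. We may thus assume that the space is standard and, after passing to an extension, that \eqref{magic} holds.

We now follow the induction in \cite{Chu}. List the nonempty subsets of $[d]$ as $\alpha_1,\alpha_2,\dots$ in order of nondecreasing size. We prove convergence for bounded families with $f_{\alpha_l}=1$ for all $l>j$, by induction on $j$. The case $j=0$ is trivial.

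Let $\alpha=\alpha_j$. By \eqref{magic} and Proposition \ref{pointbound}, we may replace $f_\alpha$ by its conditional expectation on $\bigvee_{i\in\alpha}\CI(T_i)$. By linearity and the closedness just proved, we may then assume that $f_\alpha=\prod_{i\in\alpha}g_i$, with $g_i$ bounded and $T_i$-invariant. In this case $T^n_\alpha f_\alpha=\prod_{i\in\alpha}T^n_{\alpha\setminus i}g_i$. Each $g_i$ can be merged with $f_{\alpha\setminus i}$, or taken out of the average if $\alpha=\{i\}$. The induction hypothesis then applies.
\end{proof}

\begin{remark}\label{implies}
The statement of Theorem \ref{multi} implies norm convergence for boxes in arbitrary position. (This is not a new proof, since we used \cite{Chu} above.) Suppose that $L^2$ convergence holds, for all bounded families, along boxes whose sides $i,\dots,d$ contain $0$. Let $B$ be a box whose sides $i+1,\dots,d$ contain $0$. Obtain $B'$ by replacing its $i$-th side $I$ by $[0,|I|)$. With the notation \eqref{GH} for the uniform kernels on the sides of $B$, put
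\[
y(N)=\sum_mw(m)\norm{u_{[0,N)}(T_i)H_m}_2^2 .
\]
For $|f_\epsilon|\leq1$, the mean ergodic theorem gives
\[
\norm{A_Bf-A_{B'}f}_2^2\leq4\bigl(y(|I|)-\lim_{N\to\infty}y(N)\bigr).
\]
Now $y(N)$ is a mean of forms $\Lambda(\,\cdot\,;F^{i,i})$ over boxes with $i$-th side $[-h,N-h)$, $0\leq h<N$. So by hypothesis the right side tends to $0$ as the shortest side of $B$ tends to infinity. Induction on $i$ frees all the sides.
\end{remark}

\section{The case of polynomials and primes}
In this section constants may depend on the polynomials and on $\rho$. We first work in one coordinate. Let $P$ have degree $D\geq1$ and leading coefficient $c$, and let $S$ be the positive integers or the primes. Let $\kappa_k$ be the distribution of $P(n)$ for a random $n\in S\cap[1,N_k]$. Here $n$ is uniform in the first case, and has probability proportional to $\log n$ in the second.

For a reduced fraction $a/q$, let $G(a/q)$ be the mean of $e(aP(r)/q)$ over all residues $r$ modulo $q$ in the first case, and over the invertible residues in the second. Put $L_k=N_k^D$ and $\Phi_k(\xi)=\int_0^1e(cL_k\xi t^D)\,dt$. We use the following classical estimates; see \cite{Hua,IK}, and \cite{Bo,Na,Tr} for their use in ergodic theory.

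\begin{enumerate}
\item[(A)] For some $C_0\geq1$ we have $|G(a/q)|\leq\Gamma(q)$, where $\Gamma$ is the multiplicative function with
\[
\Gamma(p^j)=\min\{1,C_0p^{-\max\{1/2,\,j/D\}}\}\qquad(j\geq1).
\]
In particular $\Gamma(q)\lesssim q^{-1/(2D)}$.
\item[(B)] $|\Phi_k(\xi)-1|\lesssim L_k|\xi|$ and $|\Phi_k(\xi)|\lesssim(L_k|\xi|)^{-1/D}$.
\item[(C)] Let $\ell$ be a sufficiently large integer. If $\theta=a/q+\xi$ with $q\leq k^\ell$ and $|\xi|\leq k^\ell/L_k$, then $\hat\kappa_k(\theta)=G(a/q)\Phi_k(\xi)+O(k^{-2})$. For all other $\theta$, we have $\hat\kappa_k(\theta)=O(k^{-2})$.
\end{enumerate}

In (A), the Chinese remainder theorem reduces matters to $q=p^j$. The bound $O(p^{-j/D})$ is Hua's; for invertible residues one also applies it to $P(pt)$ and subtracts. The bound $O(p^{-1/2})$ is Weil's when $j=1$. When $j\geq2$ it holds because only the $r$ with $p\mid P'(r)$ contribute. Statement (C) combines the minor arc bounds of Weyl, Vinogradov and Hua with the usual major arc approximation, which for primes uses the Siegel--Walfisz theorem.

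Fix such an $\ell\geq4D$. From now on $K$ denotes a power of $2$ with $K\geq K_0$, where $K_0$ is a large power of $2$. Call $\theta$ \emph{$K$-major} if $\theta=a/q+\xi$ with $q\leq(2K)^\ell$ and $|\xi|\leq\rho^{-K/2}$. This representation is unique. By (A), (B) and (C), for $K\leq k\leq2K$,
\begin{equation}\label{arcs}
\hat\kappa_k(\theta)=\begin{cases}G(a/q)\Phi_k(\xi)+O(K^{-2})&\text{if $\theta$ is $K$-major},\\O(K^{-2})&\text{otherwise}.\end{cases}
\end{equation}
We do not claim that $(\kappa_k)$ is tame. The following substitute is enough.

\begin{proposition}\label{arith}
Fix $0<b\leq1/(4D)$. There is an $O(1)$-tame sequence of probability kernels $(\kappa'_k)_{k\geq K_0}$, with majorant $(\nu_k)$, such that
\begin{align}
|\hat\kappa_k-\hat\kappa'_k|&\lesssim K^{-b}&&(K\leq k<2K),\label{close}\\
|\hat\kappa_k-\hat\kappa_l|&\leq\hat\nu_k-\hat\nu_l+O(K^{b/4-1})&&(K\leq k\leq l\leq2K).\label{almost}
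\end{align}
The constants may depend on $b$.
\end{proposition}

\begin{proof}
\emph{Step 1: the kernels $\kappa_k'$.} Let $Q=\lfloor\sqrt K\rfloor!$ and $H=K^{\ell+2}$, so that $HQ=e^{o(K)}$. Let $\chi_K$ be the uniform probability kernel on $\{Q,2Q,\dots,HQ\}$. Suppose that $\theta$ is $K$-major. If $q\mid Q$, then $\hat\chi_K(\theta)=1+O(HQ|\xi|)$. If $q\nmid Q$, then $Q\theta$ is at distance at least $1/(2q)$ from $\Z$, so $|\hat\chi_K(\theta)|\leq q/H$. Thus
\begin{equation}\label{chi}
\hat\chi_K(\theta)=\one_{q\mid Q}+O(K^{-2}).
\end{equation}
If $q\nmid Q$, then $q>\sqrt K$ and $\Gamma(q)\lesssim K^{-b}$. By \eqref{arcs} we therefore have, for all $\theta$,
\begin{equation}\label{close2}
|\hat\kappa_k-\hat\kappa_k\hat\chi_K|\lesssim K^{-b}\qquad(K\leq k\leq2K).
\end{equation}
Set $\kappa'_k=\kappa_k*\chi_K$ for $K\leq k<2K$. This gives \eqref{close}.

\emph{Step 2: a random modulus.} Let $v_p\geq0$, for $p$ prime, be independent random integers with $\mathbb P(v_p\geq j)=\Gamma(p^j)$. Put
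\[
z=K^{2-b/2},\qquad R_K=\prod_{p\leq z}p^{v_p},
\]
so that $R_K\mid R_{2K}$. Call $q$ \emph{smooth} if it has no prime factor greater than $z$. If $q$ is smooth, then $\mathbb P(q\mid R_K)=\Gamma(q)$. Otherwise,
\begin{equation}\label{rough}
\Gamma(q)\lesssim z^{-1/2}=K^{b/4-1}.
\end{equation}
For $t=b/(8D)$, separating $j\leq D$ from $j>D$ gives $\sum_{j\geq1}\Gamma(p^j)p^{tj}\lesssim p^{b/8-1/2}$. Hence
\[
\log\E R_K^t\lesssim z^{1/2+b/8}=K^{1-b^2/16}.
\]
By Markov's inequality, the event $\mathcal G=\{R_{2K}\leq\rho^{K/8}\}$ has probability $1-O(K^{-2})$.

Take $\eta=1/(2D)$ in Lemma \ref{omega}. Let $\omega_{L,R}$ be the image of $\omega_{L/R}$ under $n\mapsto Rn$, so that
\[
\hat\omega_{L,R}(\theta)=\frac1{1+(Ls_R)^\eta},\qquad s_R=\frac{|\sin\pi R\theta|}R .
\]
Put $\varphi_{K,k}=\E\,\omega_{L_k,R_K}$. These are even probability kernels, and $\hat\varphi_{K,k}$ is nonincreasing in $k$.

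\emph{Step 3: two estimates.} Let $\theta$ be $K$-major with $q$ smooth, and let $K\leq k<2K$. The event $\mathcal G\cap\{q\mid R_K\}$ has probability at least $|G(a/q)|-O(K^{-2})$. On this event $s_{R_K}$ is comparable to $|\xi|$. So by \eqref{drop} and (B),
\[
\hat\omega_{L_k,R_K}(\theta)-\hat\omega_{L_{k+1},R_K}(\theta)\gtrsim\min\Bigl\{L_k|\xi|,\frac1{L_k|\xi|}\Bigr\}^\eta\gtrsim|\Phi_k(\xi)-\Phi_{k+1}(\xi)| .
\]
Off this event the left side is still nonnegative. Taking expectations and using \eqref{arcs}, we obtain for such $\theta$
\begin{equation}\label{step}
|\hat\kappa_k(\theta)-\hat\kappa_{k+1}(\theta)|\lesssim\hat\varphi_{K,k}(\theta)-\hat\varphi_{K,k+1}(\theta)+K^{-2}.
\end{equation}

Next we show that, for every $\theta$,
\begin{equation}\label{switch}
\hat\varphi_{2K,2K}(\theta)\leq\hat\varphi_{K,2K}(\theta)+O(K^{-b}).
\end{equation}
Write $R=R_K$, $R'=R_{2K}$ and $L=L_{2K}\geq\rho^{2K}$. There is at most one reduced fraction $a/q$ with $q\leq\rho^{K/8}$ and $|\theta-a/q|\leq\rho^{-K/2}$. On $\mathcal G$ there are three cases.
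\begin{itemize}
\item There is no such fraction, or $q\nmid R'$. Then $s_{R'}\geq\rho^{-K/2}$, so $\hat\omega_{L,R'}(\theta)$ is exponentially small in $K$.
\item We have $q\mid R$. Then $s_R$ and $s_{R'}$ are both of the form $\pi|\theta-a/q|(1+O(\rho^{-3K/4}))$. So $\hat\omega_{L,R'}(\theta)-\hat\omega_{L,R}(\theta)$ is exponentially small.
\item We have $q\mid R'$ and $q\nmid R$. This forces $q$ not to be smooth, so it has probability $O(K^{b/4-1})$ by \eqref{rough}.
\end{itemize}
Taking expectations proves \eqref{switch}.

\emph{Step 4: the majorant.} For $K\leq k<2K$ put
\[
\nu_k=C_1\varphi_{K,k}+C_2(k^{-1}+K^{-b})\one_{\{0\}} .
\]
If $C_2$ is large in terms of $C_1$, then \eqref{switch} gives
\[
\hat\nu_k-\hat\nu_{k+1}\geq C_1\bigl(\hat\varphi_{K,k}-\hat\varphi_{K,k+1}+K^{-2}+K^{-b}\one_{k+1=2K}\bigr).
\]
On the other hand, \eqref{close2} for $K$ and for $2K$ gives
\[
|\hat\kappa'_k-\hat\kappa'_{k+1}|\leq|\hat\kappa_k-\hat\kappa_{k+1}|\,|\hat\chi_K|+O(K^{-b})\one_{k+1=2K}.
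\]
By \eqref{arcs} and \eqref{chi}, the first term on the right is $O(K^{-2})$ unless $\theta$ is $K$-major and $q\mid Q$. In that case $q$ is smooth and \eqref{step} applies. So $(\nu_k)$ is a majorant of $(\kappa'_k)$ if $C_1$ is large.

If $\theta$ is $K$-major with $q$ smooth, then \eqref{almost} follows by summing \eqref{step}, again for $C_1$ large. For all other $\theta$ it follows from \eqref{arcs} and \eqref{rough}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $|f_\epsilon|\leq1$. In proving \eqref{polyjump} we may assume that $\lambda\leq2$, and so we may discard the indices $k<K_0$. Apply Proposition \ref{arith} in every coordinate, with $b=1/(4\max_i\deg P_i)$. We omit the coordinate index.

For $K\leq k<2K$, let $M$ be the largest power of $2$ not exceeding $K^{b/2}$. Let $k^\circ$ be the largest multiple of $M$ not exceeding $k$. The map $k\mapsto k^\circ$ is nondecreasing, so $(\kappa'_k)$ and $(\kappa'_{k^\circ})$ are $O(1)$-tame. So is $(\kappa_{k^\circ})$, because the errors in \eqref{almost} can be absorbed:
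\begin{equation}\label{absorb}
\sum_K\frac KM\,K^{b/4-1}\lesssim\sum_KK^{-b/4}\lesssim1 .
\end{equation}
In each coordinate define
\[
h_k=\kappa'_k+\kappa_{k^\circ}-\kappa'_{k^\circ}.
\]
Then $A(\mathbf h_k)f$ is a signed sum of $3^d$ sequences covered by Proposition \ref{abstract}(a). A jump of size $\lambda$ in the sum requires a jump of size $3^{-d}\lambda$ in a summand. Hence
\begin{equation}\label{hybrid}
\int J_\lambda(A(\mathbf h_k)f)\,d\mu\lesssim\lambda^{-2}.
\end{equation}

We claim that
\begin{equation}\label{error}
\sum_k\norm{A(\bk_k)f-A(\mathbf h_k)f}_2^2\lesssim1 .
\end{equation}
We can write $\kappa_k-h_k$ in two ways:
\[
(\kappa_k-\kappa'_k)-(\kappa_{k^\circ}-\kappa'_{k^\circ})=(\kappa_k-\kappa_{k^\circ})-(\kappa'_k-\kappa'_{k^\circ}).
\]
Estimate the first expression by \eqref{close}, and the second by \eqref{almost} and tameness. Multiplying the two bounds gives
\begin{equation}\label{product}
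|\hat\kappa_k-\hat h_k|^2\lesssim K^{-b}\bigl(\hat\nu_{k^\circ}-\hat\nu_{k^\circ+M}+K^{b/4-1}\bigr).
\end{equation}
Now let $k$ run through a single residue class modulo $M$ in $[K,2K)$. There are $K/M$ terms, so by \eqref{absorb} errors of size $K^{b/4-1}$ can be absorbed along this class. This has two consequences. The bracket in \eqref{product} is the difference of the Fourier transforms of consecutive terms of a majorant of mass $O(1)$. Also, the sequence $\kappa_k+\kappa'_k+\kappa_{k^\circ}+\kappa'_{k^\circ}$, which dominates both $\kappa_k$ and $|h_k|$, is $O(1)$-tame along the class.

Replace $\kappa_k$ by $h_k$ one coordinate at a time, and apply Proposition \ref{square} to each of the $d$ differences. We find that the class contributes $O(K^{-b})$ to \eqref{error}. There are $M\leq K^{b/2}$ classes, and summing over $K$ proves the claim.

For primes, Chebyshev's bounds give $\sum_{p\leq N}\log(N/p)\lesssim N/\log N$ and $\sum_{p\leq N}\log p\gtrsim N$. So removing the logarithmic weights changes $\kappa_k$ by $O(1/k)$ in $\ell^1$. Thus \eqref{error} also holds with $\tilde A_{N_k}f$ in place of $A(\bk_k)f$. Every sequence satisfies $\lambda^2J_\lambda(a_k)\leq4\sum_k|a_k|^2$. Together with \eqref{hybrid}, this proves \eqref{polyjump}.

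In particular, $\tilde A_{N_k}f$ converges almost everywhere. For $N_k\leq N\leq N_{k+1}$, the prime number theorem gives
\[
|\tilde A_Nf-\tilde A_{N_k}f|\leq2d(\rho-1)+o(1).
\]
Letting $\rho$ decrease to $1$ along a sequence, we obtain almost everywhere convergence of $\tilde A_Nf$ for bounded functions.

Finally, the maximal operator of the averages of $T_i^{P_i(n)}g$ over $n\in S_i\cap[1,N]$ is bounded on $L^p(\mu)$ for every $p>1$ \cite{Bo,Na,Tr}. Inequality \eqref{closure} holds for $\tilde A_N$ with these operators in place of the $\CM_i$. As in the proof of Theorem \ref{multi}, convergence extends to the range \eqref{range}.
\end{proof}

\section{Combinatorial interpretation}
\begin{proof}[Proof of Theorem \ref{comb}]
Let $X=(\Z/2L\Z)^d$ with the uniform measure, and let $T_i$ add $1$ to the $i$-th coordinate. Regard $E$ as a subset of $X$, and take $f_\epsilon=\one_E$ for all $\epsilon$. If $x\in E$ and $n\in[0,L)^d$, all coordinates of $x+n$ lie in $[1,2L)$. Hence $c_N(x)=A_Nf(x)$ for $N\leq L$. Theorem \ref{jump} gives
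\[
\sum_{x\in E}J_\lambda(c_N(x):1\leq N\leq L)\lesssim L^d\lambda^{-2},
\]
and Markov's inequality finishes the proof.
\end{proof}

\end{document}
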